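\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\def\epsilon{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\II}{\operatorname{II}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\begin{document}

\title{The KdV limit for Schr\"odinger maps in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
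We justify the KdV approximation for Schr\"odinger maps into a K\"ahler manifold, with a potential confining to a Lagrangian submanifold, for data that converge only in the energy norm. The data need not be well prepared, and the limit holds on every bounded interval of KdV time. When the rescaled energy is merely bounded, the limit consists of KdV systems whose coefficients are carried along the characteristics of a wave map.
\end{abstract}

\maketitle

\begin{quote}\footnotesize\tableofcontents\end{quote}

\section{Introduction}

We study small, slowly varying solutions of Schr\"odinger map systems whose potential confines the map to a Lagrangian submanifold $\cL$. At first order, long waves follow the wave map equation into $\cL$, as shown by Shatah and Zeng \cite{SZ}. On a longer time scale, Germain and Rousset \cite{GR} derived a vector KdV equation. Their theorem concerns a single wave, requires uniform $H^3$ bounds on the profile, and holds on a short time interval determined by these bounds. We remove all three restrictions. We also identify the limit of an arbitrary family of solutions with bounded rescaled energy.

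More was known for the nonlinear Schr\"odinger equation, where $\cL$ is a circle in $\mathbb C$. Chiron and Rousset \cite{CR} treated arbitrary times for one wave with an $H^1$ profile, the opposite wave being of size $O(\epsilon)$. B\'ethuel, Gravejat, Saut and Smets \cite{BGSS1,BGSS2} obtained error bounds for smooth solutions of the Gross--Pitaevskii equation, including two counter-propagating waves. Further results for smooth data are in \cite{Ch,ST,We}. To our knowledge, convergence for $L^2$ profiles is new even for this equation. KdV limits at low regularity have recently been proved for the Boussinesq equation \cite{HY,HJ,HG} and the Fermi--Pasta--Ulam system \cite{KL}. These works use estimates in Fourier restriction spaces that are uniform in $\epsilon$. Our argument rests instead on a local conservation law, which is available for every target.

\subsection{The geometric setting}
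Let $(\cM,\la\cdot,\cdot\ra,i)$ be a K\"ahler manifold and $\cL$ a Lagrangian submanifold. The unknown $\Gamma(s,y)\in\cM$, $y\in\R$, solves
\begin{equation}\label{SM}
\boxed{\p_s\Gamma=iH,\qquad H=\tfrac12\nabla_y\p_y\Gamma+B(\Gamma)\p_y\Gamma-V'(\Gamma),}
\end{equation}
where $V'$ is the gradient of a smooth function and $B$ is a smooth skew-symmetric tensor. The structural hypotheses are those of \cite{GR}. At every point of $\cL$,
\begin{gather}
V=0,\quad V'=0,\quad V''=2\lambda I\ \text{ on } N\cL,\tag{H1}\label{H1}\\
\nabla B=0,\quad Bi=-iB,\quad B^2=-\mu I,\quad iB(N\cL)\subset N\cL,\tag{H2}\label{H2}
\end{gather}
with constants $0\le\mu<\lambda$. The sound speed is $c=\sqrt{\lambda-\mu}$. The system is Hamiltonian when the two-form $\beta=\la B\cdot,\cdot\ra$ is closed, but we do not assume this.

We take $\cL$ compact and embed it isometrically in some $\R^D$, so that tangent vectors at different points can be compared. Compactness is not needed for data such as those of \cite{GR}; see Section \ref{ext}.

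Three tensors on $T\cL$ enter the limit. The first two are $K=iB$ and $\cC=i\II$, where $\II$ is the second fundamental form of $\cL$ in $\cM$. The third is defined by
\[
V(\exp_q(i\nu))=\lambda|\nu|^2+\tfrac13\la\cG(\nu,\nu),\nu\ra+O(|\nu|^4),\qquad \nu\in T_q\cL,
\]
with $\la\cG(\cdot,\cdot),\cdot\ra$ symmetric.

\subsection{The long wave variables}
A map into a small tubular neighborhood of $\cL$ can be written $\Gamma=\exp_q(i\nu)$, with $q\in\cL$ and $\nu\in T_q\cL$. Put
\[
v=\p_yq,\qquad r=\nabla_y\nu,\qquad \|\Gamma\|_\cE^2=\int_\R\big(|v|^2+|\nu|^2+|r|^2\big)\,dy .
\]
We call $\Gamma$ \emph{regular} if $\|\Gamma\|_\cE<\infty$ and $\nabla_y\p_y\Gamma,\ \nabla_y^2\p_y\Gamma\in L^2$. For a regular solution, these norms are required to be locally bounded in $s$. They will never be assumed uniformly bounded in $\epsilon$.

The right and left moving waves, and their rescalings, are
\begin{equation}\label{waves}
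a_\pm=\pm\frac{\lambda}{2c}\big(v-2(K\pm c)\nu\big),\qquad
A^\epsilon_\pm(t,x)=\frac1{\epsilon^2}\,a_\pm\Big(\frac t{\epsilon^3},\frac x\epsilon\pm\frac{ct}{\epsilon^3}\Big).
\end{equation}
An $L^2$ profile thus corresponds to $\|\Gamma\|_\cE^2\sim\epsilon^3$.

\subsection{Uniform existence}
On the KdV time scale, the energy alone controls the life span.

\begin{thm}[Uniform existence]\label{thmE}
Assume \eqref{H1} and \eqref{H2}. For all $M,T>0$ there is $\epsilon_0>0$ such that, if $\epsilon\le\epsilon_0$, each regular datum with $\|\Gamma_0\|_\cE^2\le M\epsilon^3$ gives rise to a regular solution of \eqref{SM} on $|s|\le T\epsilon^{-3}$. Every such solution satisfies
\[
\|\Gamma(s)\|^2_\cE\le C_0M\epsilon^3,
\]
where $C_0$ does not depend on $M,T,\epsilon$. If $\beta$ is closed, then $\epsilon_0$ does not depend on $T$ and the solution is global.
\end{thm}

\subsection{The limit systems}
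Given $H^1$ paths $\gamma_\pm$ in $\cL$, consider the following systems for $A_\pm(t,x)\in T_{\gamma_\pm(t)}\cL$:
\begin{equation}\label{KdV}
\boxed{\pm2c\,\nabla_tA_\pm=\tfrac14\p_x^3A_\pm+\p_x\cQ^\pm_{\gamma_\pm(t)}(A_\pm,A_\pm),\qquad
\cQ^\pm=\frac{3(K\pm c)^2\cC+\cG}{4\lambda}.}
\end{equation}
For $L^2$ data they have global solutions, continuous in $L^2$ and of constant norm (Proposition \ref{propK}). The error of the approximation, in the energy norm, is
\[
\cD^\epsilon(t)=\sum_\pm\|A^\epsilon_\pm(t)-A_\pm(t)\|_{L^2}^2+\frac{\lambda^2}{2c^2\epsilon^3}\|r^\epsilon(\epsilon^{-3}t)\|_{L^2}^2 .
\]
In the next two statements, \eqref{H1} and \eqref{H2} hold, $T>0$ is arbitrary, and $\Gamma^\epsilon$ is any family of regular solutions on $|s|\le T\epsilon^{-3}$.

\begin{thm}[KdV limit]\label{thmA}
Suppose that, as $\epsilon\to0$,
\[
q^\epsilon(0,0)\to p,\qquad A_\pm^\epsilon(0)\to A^0_\pm\ \text{ in }L^2(\R),\qquad \epsilon^{-3}\|r^\epsilon(0)\|^2_{L^2}\to0 .
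\]
Let $A_\pm$ solve \eqref{KdV} with $\gamma_\pm\equiv p$ and data $A_\pm^0$. Then
\[
\sup_{|t|\le T}\cD^\epsilon(t)\to0.
\]
\end{thm}

Apart from fixing the base point, the hypothesis is just the conclusion at $t=0$. Every pair $A^0_\pm\in L^2(\R;T_p\cL)$ occurs: mollify it at scale $\epsilon^{1/2}$, and prescribe $v,\nu$ accordingly in a frame parallel along $q$. Section \ref{ext} extends the theorem to data that only have finite energy.

If the data converge only weakly, some energy may be spread over distances $y\sim\epsilon^{-3}$. It then moves the base point by an amount of order one. To see this scale, set
\[
P^\epsilon(t,X)=q^\epsilon(\epsilon^{-3}t,\epsilon^{-3}X),\qquad n^\epsilon(t,X)=\epsilon^{-3}\nu^\epsilon(\epsilon^{-3}t,\epsilon^{-3}X).
\]

\begin{thm}[Bounded energy]\label{thmB}
Suppose that $\|\Gamma^\epsilon(0)\|_\cE^2\le M\epsilon^3$. After extracting a subsequence, assume that $P^\epsilon(0)\to P_0$ locally uniformly, and that $n^\epsilon(0)\rightharpoonup n_0$ and $A^\epsilon_\pm(0)\rightharpoonup A_\pm^0$ weakly in $L^2$. Then the following hold.
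\begin{enumerate}
\item $P^\epsilon$ converges locally uniformly to the finite energy wave map $P$ into $\cL$ given by
\[
\nabla_t\p_tP=c^2\nabla_X\p_XP,\qquad (P,\p_tP)|_{t=0}=(P_0,\ K\p_XP_0+2\lambda n_0).
\]
\item Let $A_\pm$ solve \eqref{KdV} with $\gamma_\pm(t)=P(t,\pm ct)$ and data $A^0_\pm$. Then $A^\epsilon_\pm\to A_\pm$ strongly in $L^2_{loc}([-T,T]\times\R)$, and weakly in $L^2(\R)$ uniformly in $t$.
\item $\sup_{|t|\le T}|\cD^\epsilon(t)-\cD^\epsilon(0)|\to0$.
\end{enumerate}
\end{thm}

These statements give no rate of convergence, and we do not reprove the higher order uniform bounds of \cite[Theorem 1.1]{GR}. Uniqueness for \eqref{SM} is neither used nor discussed.

When $B=0$ or $\II=0$, which covers all the examples in \cite{GR}, the system for $A_+$ with $\gamma_+\equiv p$ is the one found there. In general, the factor in front of $i\II(\p_xA,A)$ in \eqref{KdV} is $\frac32-\frac{3\mu}\lambda+\frac{3c}\lambda iB$. This differs from the factor in the arXiv version of \cite{GR}. Indeed, $iB$ anticommutes with the shape operators, by \eqref{anti} below, whereas Corollary 3.2(1) there has them commute.

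Let us describe the proof. In the frame of the right moving wave, short waves escape to the right with positive momentum, and the opposite wave escapes to the left with negative momentum. The flux of momentum is therefore positive. Its local conservation law yields
\[
\sup_{x_0}\int_{-T}^T\!\int_{x_0}^{x_0+1}\Big(\epsilon^{-2}|\text{opposite wave}|^2+|\p_x(\text{normal displacement})|^2\Big)\,dx\,dt\lesssim1 .
\]
This is a version of Kato's smoothing effect \cite{Ka} that is uniform in $\epsilon$. Localized momentum was used in a related way for dark solitons in \cite{BGS}. The estimate gives enough compactness to pass to the limit. We then identify the limit by a uniqueness theorem in the spirit of Zhou \cite{Z1}, and recover strong convergence from the energy. When $\beta$ is not closed the energy is not conserved, and we use dispersion to show that it varies by $o(\epsilon^3)$.

\subsection{Organization of the article}
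\begin{itemize}
\item Section \ref{secEx} contains examples.
\item Section \ref{secPre} derives the hydrodynamical system and the balance laws.
\item Section \ref{secE} proves Theorem \ref{thmE}.
\item Section \ref{secL} proves Theorems \ref{thmA} and \ref{thmB}.
\item Section \ref{secK}, which is independent of Sections \ref{secE} and \ref{secL}, treats the limit system.
\end{itemize}

\section{Examples}\label{secEx}

\subsection{The Gross--Pitaevskii equation}
Here $\cM=\mathbb C$, $B=0$, $V=\frac14(1-|\Gamma|^2)^2$ and $\lambda=c=1$. Write $\Gamma=(1+n)e^{i\phi}$. In the frame $ie^{i\phi}$ we have $\nu=-n$, $\cC=-1$, $\cG=-3$ and $a_\pm=n\pm\frac12\p_y\phi$. Theorem \ref{thmA} gives the two equations
\[
\pm2\p_tA_\pm=\tfrac14\p_x^3A_\pm-3A_\pm\p_xA_\pm
\]
for arbitrary $L^2$ profiles and arbitrary $T$.

\subsection{Landau--Lifshitz chains}
The ferromagnetic models of \cite[Section 2]{GR} have $B=0$. For the antiferromagnetic chain, $\cM=\mathbb S^2\times\mathbb S^2$, and $\beta$ is the restriction of a constant two-form on $\R^3\times\R^3$. In each case $\beta$ is closed, so solutions of small energy are global. For the easy plane and antiferromagnetic models $\cC=\cG=0$, and the limit is a pair of Airy systems.

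\subsection{A moving base point}
Let $\cL\subset\mathbb C$ be a simple closed curve with curvature $\varkappa$, parametrized by arclength. Let $B=0$ and $V=\lambda\operatorname{dist}(\cdot,\cL)^2$ near $\cL$. Then $\cC=-\varkappa$ and $\cG=0$. For $f,g\in C_c^\infty(\R)$, take the data
\[
q(0)=0,\qquad v=-2c\epsilon^2f(\epsilon y),\qquad \nu=\epsilon^2f(\epsilon y)+\epsilon^3g(\epsilon^3y).
\]
By Theorem \ref{thmB} and d'Alembert's formula, $A_+^\epsilon$ converges to the solution of
\[
2c\,\p_tA=\tfrac14\p_x^3A-\tfrac32\,\varkappa\Big(\frac\lambda c\int_0^{2ct}g\Big)A\p_xA,\qquad A(0)=-2\lambda f .
\]
The contribution of $g$ to $A_\pm^\epsilon(0)$ tends to zero uniformly, with all its derivatives. Yet it changes the limit equation unless $\cL$ is a circle. So the wave map cannot be omitted from Theorem \ref{thmB}.

\section{Preliminaries}\label{secPre}

\subsection{Notations}
The symbol $\nabla$ is the connection of $\cM$ for fields along $\Gamma$, and that of $\cL$ for fields along $q$. We write $\Gamma_y=\p_y\Gamma$, and so on. Let $\Pi(q)$ be the orthogonal projection of $\R^D$ onto $T_q\cL$. Let $h$ be the second fundamental form of $\cL\subset\R^D$, extended by $h(X,Y)=h(\Pi X,\Pi Y)$. For a tangent field $Y$ along $q$,
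\[
\p Y=\nabla Y+h(\p q,Y).
\]
We set $w=|v|+|\nu|+|r|\sim|\Gamma_y|+|\nu|$, and note that $\|\nu\|_{L^\infty}\le\|\Gamma\|_\cE$.

A term $O(f)$ is bounded pointwise by a constant times $f$, and $\p_yO(f)$ is the derivative of such a term. The letter $\cR$ stands for any expression of the form
\[
\cR=\p_yO(|\nu|^2w)+O(|\nu|w^2).
\]
This class is stable under multiplication by smooth functions of $(q,\nu)$. It contains $F(q,\nu)\,\p_yO(w)$ whenever $F$ is smooth and $F=O(|\nu|^2)$.

\subsection{Geometry}
Identify $T_q\cM$ with $T_q\cL\oplus iT_q\cL$. Since $\cL$ is Lagrangian, $\la\cC(X,Y),Z\ra$ is totally symmetric. Extend $\cC(X,\cdot)$ complex linearly, and write $\cC_\nu=\cC(\nu,\cdot)$. The Gauss formula reads $\nabla^\cM_XY=\nabla_XY-i\cC(X,Y)$.

By \eqref{H2}, on $\cL$ the tensor $K$ is skew-symmetric, anticommutes with $i$, preserves $T\cL$, and satisfies $K^2=-\mu$. Separating the tangent and normal parts of $\nabla_X^\cM(KY)=K\nabla^\cM_XY$, we get
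\begin{equation}\label{anti}
\nabla K=0,\qquad \cC(X,KY)=-K\cC(X,Y).
\end{equation}
It follows that $\la K\cC(X,Y),Z\ra$ is totally symmetric, and hence so is $\la\cQ^\pm(X,Y),Z\ra$. From $(c+K)(c-K)=\lambda$ we also obtain
\begin{equation}\label{inv}
\begin{gathered}
-2\lambda\nu=a_++a_-,\qquad \lambda v=(c-K)a_+-(c+K)a_-,\\
W:=(c+K)v+2\lambda\nu=-\frac{2c}\lambda(c+K)a_- .
\end{gathered}
\end{equation}

Let $\cT:T_q\cM\to T_\Gamma\cM$ be parallel transport along the geodesic $\tau\mapsto\exp_q(i\tau\nu)$. For any derivative $\p$ and any field $Y\in T_q\cM$,
\begin{align}
\cT^{-1}\p\Gamma&=(1+\cC_\nu)\p q+i\nabla\nu+O(|\nu|^2)(\p q,\nabla\nu),\label{jac}\\
\cT^{-1}\nabla_y(\cT Y)&=\nabla_yY-i\cC(v,Y)+O(|\nu|w)Y,\label{con}\\
\cT^{-1}iB\,\cT&=K+O(|\nu|^2),\qquad \cT^{-1}V'=i\big(2\lambda\nu+\cG(\nu,\nu)\big)+O(|\nu|^3).\label{BV}
\end{align}
Indeed, \eqref{jac} is the expansion of the Jacobi field with initial value $\p q$ and initial derivative $i\nabla\nu+\cC_\nu\p q$. Its remainder is linear in $(\p q,\nabla\nu)$, with coefficients smooth in $(q,\nu)$. The error in \eqref{con} is an integral of the curvature along the geodesic. Finally, \eqref{BV} follows from $\nabla B=0$ on $\cL$, and from \eqref{jac} and the expansion of $V$.

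\subsection{The hydrodynamical system}
\begin{lem}
Set $\pi=\nu+\frac12\cC(\nu,\nu)$. A regular solution satisfies
\begin{align}
\p_sq&=Kv+2\lambda\nu-\tfrac12\p_yr+Q_1+\p_yO(|\nu|w)+O(|r|w+|\nu|w^2),\label{hq}\\
\nabla_s\pi&=\nabla_y\big(\tfrac12v-K\nu+\cC(\nu,v)+\tfrac12K\cC(\nu,\nu)\big)+\cR,\label{hpi}
\end{align}
where $Q_1=\frac12\cC(v,v)+2K\cC(\nu,v)-2\lambda\cC(\nu,\nu)+\cG(\nu,\nu)$.
\end{lem}

\begin{proof}
Let $\Psi=\cT^{-1}\Gamma_y=(1+\cC_\nu)v+ir+O(|\nu|^2w)$. By \eqref{con} and \eqref{BV},
\[
\cT^{-1}\Gamma_s=\tfrac i2\nabla_y\Psi+\tfrac12\cC(v,\Psi)+K\Psi+2\lambda\nu+\cG(\nu,\nu)+O(|\nu|w^2).
\]
In particular, smooth multiples of $(q_s,\nabla_s\nu)$ of order $|\nu|^2$ are of type $\cR$. Using \eqref{jac} and separating real and imaginary parts gives
\begin{align*}
(1+\cC_\nu)q_s&=-\tfrac12\nabla_yr+\tfrac12\cC(v,v)+K(1+\cC_\nu)v+2\lambda\nu+\cG(\nu,\nu)+\cR,\\
\nabla_s\nu&=\tfrac12\nabla_y\big((1+\cC_\nu)v\big)+\tfrac12\cC(v,r)-Kr+\cR .
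\end{align*}
Multiply the first line by $1-\cC_\nu$. Then \eqref{hq} follows from \eqref{anti} and from
\[
\cC_\nu\nabla_yr=\nabla_y\cC(\nu,r)-\cC(r,r)+\cR.
\]
Multiply the second line by $1+\cC_\nu$. Its left side becomes $\nabla_s\pi+\cR$. Then \eqref{hpi} follows from
\[
\cC(v,r)+\cC(\nu,\nabla_yv)=\nabla_y\cC(\nu,v)+\cR,\qquad -\cC(\nu,Kr)=\tfrac12\nabla_yK\cC(\nu,\nu)+\cR.\qedhere
\]
\end{proof}

\subsection{Energy and momentum}
Let $\mathsf I$ be the homotopy operator of the retraction $(q,\nu)\mapsto(q,\tau\nu)$. Thus $\eta=d\,\mathsf I\eta+\mathsf I\,d\eta$ for every form $\eta$ whose pullback to $\cL$ vanishes. This applies to $\omega=\la i\cdot,\cdot\ra$ and to $\beta$. Define
\[
\alpha=\mathsf I\omega=\la iZ,\cdot\ra,\qquad\theta=\mathsf I\beta,\qquad \Xi=\mathsf I\,d\beta .
\]
Then $d\alpha=\omega$ and $\beta=d\theta+\Xi$. By \eqref{jac},
\[
\cT^{-1}Z=i\nu+O(|\nu|^2),\qquad \theta(\Gamma_y)=\la\nu,Kv\ra+O(|\nu|^2w).
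\]
Since $d\beta$ vanishes at points of $\cL$, we have $\Xi=O(|\nu|^2)$ and $\nabla\Xi=O(|\nu|)$.

The energy is
\begin{equation}\label{E}
E=\int\big(\tfrac14|\Gamma_y|^2+V+\theta(\Gamma_y)\big)dy=\int\Big(\frac{c^2}{2\lambda^2}\big(|a_+|^2+|a_-|^2\big)+\tfrac14|r|^2+O(|\nu|w^2)\Big)dy .
\end{equation}
So $E\sim\|\Gamma\|_\cE^2$ when $\|\Gamma\|_\cE$ is small. Since $\la H,\Gamma_s\ra=0$, the first two terms of $E$ have derivative $\int\beta(\Gamma_y,\Gamma_s)$. The third has derivative $-\int d\theta(\Gamma_y,\Gamma_s)$. Therefore
\begin{equation}\label{dE}
\frac{dE}{ds}=\int\Xi(\Gamma_y,\Gamma_s)\,dy .
\end{equation}

The momentum density is $\mathfrak p=\alpha(\Gamma_y)=-\la\nu,v\ra+O(|\nu|^2w)$. Its conservation does not require $\beta$ to be closed.

\begin{lem}\label{lemM}
A regular solution satisfies
\[
(\p_s+c\p_y)\mathfrak p+\p_y\Big(\frac{|W|^2}{4\lambda}+\frac34|r|^2+O(|\nu|w^2)\Big)=\p_y^2O\big(|\nu||r|+|\nu|^2w\big).
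\]
\end{lem}

\begin{proof}
As $B$ is skew-symmetric,
\[
\p_s\mathfrak p-\p_y\alpha(\Gamma_s)=\omega(\Gamma_s,\Gamma_y)=-\la H,\Gamma_y\ra=-\p_y\big(\tfrac14|\Gamma_y|^2-V\big).
\]
Moreover $\alpha(\Gamma_s)=\la Z,H\ra$. Hence $\p_s\mathfrak p+\p_y\mathfrak f=\frac12\p_y^2\la Z,\Gamma_y\ra$, where
\[
\mathfrak f=\tfrac14|\Gamma_y|^2-V+\tfrac12\la\nabla_yZ,\Gamma_y\ra-\la Z,B\Gamma_y\ra+\la Z,V'\ra .
\]
By \eqref{jac}--\eqref{BV}, we have $\la Z,\Gamma_y\ra=\la\nu,r\ra+O(|\nu|^2w)$ and
\[
\mathfrak f-c\,\mathfrak p=\tfrac14|v|^2+\lambda|\nu|^2+\la\nu,(c+K)v\ra+\tfrac34|r|^2+O(|\nu|w^2).
\]
The first three terms add up to $|W|^2/4\lambda$.
\end{proof}

\section{Uniform existence}\label{secE}

In Sections \ref{secS} and \ref{secAC}, $\Gamma$ is a regular solution on a time interval where $\|\Gamma(s)\|_\cE\le\delta$, with $\delta$ small. We set
\[
\cP(s)=\|\Gamma_y(s)\|_{L^\infty},\qquad\cN(s)=\|\nu(s)\|_{L^\infty}\le\delta .
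\]
We split $B=B'+B''$, where $B'$ commutes with $i$ and $B''$ anticommutes with $i$. Both are skew-symmetric, and $B'=O(|\nu|^2)$ by \eqref{H2}. The real $L^2$ scalar product is written $(\cdot,\cdot)$.

\subsection{A Strichartz estimate}\label{secS}
We use a moving frame, as in \cite{CSU,RRS}. The term $B'$ is removed by the choice of frame, and $B''$ by a normal form.

\begin{prop}\label{propS}
If $|I|\le1$, then $\|\cP\|_{L^4(I)}\lesssim\delta$.
\end{prop}

\begin{proof}
\underline{Step 1: the frame.} Choose a unitary frame $e$ along $\Gamma$ with $(\nabla_y+B')e=0$, and with $\nabla_se=0$ at $y=0$. Write $\nabla_se=e\Omega$, and let $\psi\in\mathbb C^d$ be the components of $\Gamma_y$. The matrix of a smooth field $S$ of endomorphisms, denoted by the same letter, satisfies
\begin{equation}\label{Sder}
\begin{gathered}
S_y=\nabla_{\Gamma_y}S+[B',S],\qquad S_s=\nabla_{\Gamma_s}S-[\Omega,S],\\
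\nabla_{\Gamma_s}S=\p_yO(|\nabla S||\psi|)+O(|\psi|^2+|\nabla S|w).
\end{gathered}
\end{equation}
The last identity comes from $\Gamma_s=\frac i2\nabla_y\Gamma_y+O(w)$.

Commuting derivatives gives $\Omega_y=R(\Gamma_y,\Gamma_s)-\nabla_{\Gamma_s}B'$, where $R$ is the curvature of $\cM$. On a K\"ahler manifold, $R(X,iY)$ is symmetric in $X,Y$. Thus
\[
R(\Gamma_y,i\nabla_y\Gamma_y)=\tfrac12\nabla_y\big(R(\Gamma_y,i\Gamma_y)\big)+O(|\psi|^3),
\]
and $\Omega_y=\p_yO(w^2)+O(w^2+w^3)$. Integrating from $y=0$, we get $\|\Omega\|_{L^\infty}\lesssim\cP^2+\delta^2$.

Now use $\nabla_s\Gamma_y=i\nabla_yH$. With $L=\p_s-\frac i2\p_y^2$, this gives
\begin{equation}\label{Lpsi}
L\psi=iB''\psi_y+f,\qquad \|f\|_{L^2}+\|L\psi\|_{H^{-1}}\lesssim(1+\cP^2)\delta .
\end{equation}

\step{Step 2: the normal form.} Let $T_S$ be Bony's paraproduct in $y$. We use the standard bounds \cite[Chapter 5]{Me}
\begin{gather*}
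\|T_Su\|_{H^j}\lesssim\|S\|_{L^\infty}\|u\|_{H^j},\qquad\|T_{S_y}u\|_{L^2}\lesssim\|S\|_{L^\infty}\|u\|_{H^1},\\
\|(S-T_S)u_y\|_{L^2}\lesssim\|S\|_{W^{1,\infty}}\|u\|_{L^2}.
\end{gather*}
For $k\ge1$, let $\chi_k$ be a smooth even cutoff to frequencies $\lesssim k$, and set $J_k=\p_y^{-1}(1-\chi_k)$. If $S$ anticommutes with $i$, then
\begin{equation}\label{NF}
L(T_SJ_k\psi)=-iS\psi_y+T_SJ_kL\psi+\mathfrak e,
\end{equation}
where
\[
\mathfrak e=i(S-T_S)\psi_y+iT_S\chi_k\psi_y+T_{S_s}J_k\psi-iT_{S_y}J_k\psi_y-\tfrac i2T_{S_{yy}}J_k\psi .
\]
If $S_s=\p_yS_1+S_2$, it follows that
\begin{equation}\label{err}
\|\mathfrak e\|_{L^2}\lesssim\delta\big(k\|S\|_{L^\infty}+\|S_y\|_{L^\infty}+\|S_1\|_{L^\infty}+k^{-1}\|S_2\|_{L^\infty}\big).
\end{equation}

\step{Step 3: conclusion.} Take $S=B''$, $k=1$ and $\phi=\psi+T_{B''}J_1\psi$. By \eqref{Sder}--\eqref{err},
\begin{equation}\label{Lphi}
\|L\phi\|_{L^2}\lesssim(1+\cP^2)\delta,\qquad\|\phi-\psi\|_{H^1}\lesssim\delta .
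\end{equation}
The $L^4_sL^\infty_y$ Strichartz estimate for $L$ gives $\|\cP\|_{L^4(I)}\lesssim\delta(1+\|\cP\|_{L^4(I)}^2)$. The left side is finite and depends continuously on $I$. The claim follows for small $\delta$.
\end{proof}

\subsection{Almost conservation of the energy}\label{secAC}
This subsection is needed only when $\beta$ is not closed. The first step is to show that, on average over long times, $\cN$ is much smaller than $\delta$.

\begin{lem}\label{lemN}
For each $\eta>0$ there is $\ell\ge1$ such that, if $\delta\le1/\ell$, then
\[
\int_I\cN^2\,ds\le\eta(\ell+|I|)\delta^2\qquad\text{for every interval }I.
\]
\end{lem}

\begin{proof}
Regard $\pi$ and $u=v-2K\pi$ as $\R^D$-valued. We use \eqref{hq} differentiated in $y$, together with \eqref{hpi} and its product with $K$. This gives
\[
\pi_s=\tfrac12u_y+\mathcal S,\qquad u_s=2c^2\pi_y-\tfrac12\pi_{yyy}+\mathcal S,\qquad \mathcal S=\sum_{j\le3}\p_y^jO(w^2).
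\]
The linear part has the dispersion relation $\pm\xi\sqrt{c^2+\xi^2/4}$, whose second derivative vanishes only at $\xi=0$.

Let $\pi^{(k)}$ be a smooth localization of $\pi$ to $k^{-1}\lesssim|\xi|\lesssim k$. Bernstein's inequality gives $\|\pi-\pi^{(k)}\|_{L^\infty}\lesssim k^{-1/2}\delta$. It also bounds the localized sources by $C_k\delta^2$ in $L^2$. On these frequencies the linear flow decays like $|s|^{-1/2}$, so it satisfies the $L^4L^\infty$ Strichartz estimate. For $|I|\le\ell$ we obtain $\|\pi^{(k)}\|_{L^4(I;L^\infty)}\le C_k(\delta+\ell\delta^2)$. If $\delta\le1/\ell$, then
\[
\int_I\cN^2\,ds\lesssim\big(k^{-1}+C_k^2\ell^{-1/2}\big)\ell\delta^2 .
\]
Choose $k$ large, then $\ell$ large, and sum over subintervals.
\end{proof}

\begin{prop}\label{propAC}
For each $\eta>0$ there are $C_\eta,\delta_\eta>0$ such that, if $\delta\le\delta_\eta$,
\[
|E(s_1)-E(s_0)|\le\delta^4\big(C_\eta+\eta|s_1-s_0|\big).
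\]
\end{prop}

\begin{proof}
Write $\Xi=\la(S'+S)\cdot,\cdot\ra$, where $S'$ commutes with $i$ and $S$ anticommutes with $i$. Insert $\Gamma_s=\frac i2\nabla_y\Gamma_y+O(w)$ into \eqref{dE}. The form $\la S'\cdot,i\cdot\ra$ is symmetric, so its contribution can be integrated by parts. This leaves
\[
\frac{dE}{ds}=\tfrac12(S\psi,i\psi_y)+O\big(\cN(\cN+\cP)\delta^2\big).
\]
By \eqref{Sder}, we can apply \eqref{err} with
\[
\|S\|_{L^\infty}\lesssim\cN^2,\qquad\|S_y\|_{L^\infty}+\|S_1\|_{L^\infty}\lesssim\cN(\cN+\cP),\qquad\|S_2\|_{L^\infty}\lesssim\cN^2+\cP^2 .
\]
Set $\tilde E=E+\frac12(T_SJ_k\psi,\psi)$, so that $\tilde E-E=O(\delta^4)$. We have
\[
\frac d{ds}(T_SJ_k\psi,\psi)=(LT_SJ_k\psi,\psi)+(T_SJ_k\psi,L\psi).
\]
The main term of \eqref{NF} contributes $(-iS\psi_y,\psi)=-(S\psi,i\psi_y)$, which cancels the main term of $dE/ds$. The two terms containing $L\psi$ are $O(\cN^2(1+\cP^2)\delta^2)$, by \eqref{Lpsi}. Since $\cN\cP\le k\cN^2+k^{-1}\cP^2$, we conclude that
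\[
\Big|\frac{d\tilde E}{ds}\Big|\lesssim\delta^2\big(k\cN^2+(k^{-1}+\delta^2)\cP^2\big).
\]
Integrate this, using Proposition \ref{propS} and Lemma \ref{lemN} with $k^{-2}$ in place of $\eta$. The coefficient of $\delta^4|s_1-s_0|$ is $O(k^{-1}+\delta^2)$. It remains to take $k$ large and $\delta$ small.
\end{proof}

\subsection{Proof of Theorem \ref{thmE}}
Negative times are handled by changing $i$ into $-i$.

\step{Step 1: higher derivatives.} Consider a smooth solution, with small $\|\Gamma\|_\cE$, of the regularized system $\Gamma_s=(i+\vartheta)H$, $0\le\vartheta\le1$. Set $\psi_j=\nabla_y^j\Gamma_y$ and $\Lambda_j=1+\|\psi_j\|_{L^2}$. Commuting derivatives gives
\[
\nabla_s\psi_j=(i+\vartheta)\big(\tfrac12\psi_{j+2}+B\psi_{j+1}\big)+F_j .
\]
Here $F_j$ is a sum of products $\psi_{j_1}\cdots\psi_{j_l}$ with bounded coefficients and $j_1+\dots+j_l\le\min(j,j+3-l)$. For $j\ge1$, the Gagliardo--Nirenberg inequalities give $\cP\lesssim\Lambda_j^{1/(2j)}$, and then
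\[
\|F_j\|_{L^2}+\|F_{j-1}\|_{L^2}\lesssim(1+\cP^2)\Lambda_j.
\]

For a large constant $C_j$, define
\[
E_j=C_j+\tfrac12\|\psi_j\|_{L^2}^2+(B''\psi_{j-1},\psi_j)\sim\Lambda_j^2 .
\]
As $iB'$ is symmetric, its contribution to $\frac d{ds}\frac12\|\psi_j\|^2_{L^2}$ can be integrated by parts. The only term without a factor $\vartheta$ that loses a derivative is then $(iB''\psi_{j+1},\psi_j)$. It is cancelled by the derivative of the correction, whose leading part is
\[
(B''\tfrac i2\psi_{j+1},\psi_j)+(B''\psi_{j-1},\tfrac i2\psi_{j+2})=-(iB''\psi_{j+1},\psi_j)+O\big((1+\cP^2)\Lambda_j^2\big).
\]
The terms with a factor $\vartheta$ are at most
\[
-\tfrac\vartheta2\|\psi_{j+1}\|^2_{L^2}+C\vartheta(1+\cP)\Lambda_j\|\psi_{j+1}\|_{L^2}.
\]
All other terms are $O((1+\cP^2)\Lambda_j^2)$, after at most one integration by parts. So, uniformly in $\vartheta$,
\begin{equation}\label{Ej}
\frac{dE_j}{ds}\lesssim_j(1+\cP^2)E_j,\qquad \frac d{ds}\big(\|\psi_0\|_{L^2}^2+\|\nu\|^2_{L^2}\big)\lesssim\Lambda_1^2 .
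\end{equation}

\step{Step 2: construction of the solution.} For $\vartheta>0$ the system is parabolic. It has a local solution for data with $\nu$ and all the $\psi_j$ in $L^2$. Since $\cP^2\lesssim\Lambda_1$, \eqref{Ej} bounds all derivatives on a time interval that depends only on $\Lambda_1(0)$. Letting $\vartheta\to0$, as in \cite{DW}, we get a smooth solution of \eqref{SM}. By \eqref{Ej} and Proposition \ref{propS}, it continues as long as $\|\Gamma\|_\cE$ remains small.

Now let $\delta^2=C_0M\epsilon^3$. As long as $\|\Gamma\|_\cE\le\delta$ and $|s|\le T\epsilon^{-3}$, Proposition \ref{propAC} gives, for any regular solution,
\[
|E(s)-E(0)|\le C_0^2M^2\epsilon^3\big(C_\eta\epsilon^3+\eta T\big).
\]
Fix $C_0$ large in terms of the equivalence $E\sim\|\Gamma\|_\cE^2$. Then take $\eta$ small, and finally $\epsilon$ small. A continuity argument proves the bound of the theorem. It also proves that
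\begin{equation}\label{Econs}
\sup_{|s|\le T\epsilon^{-3}}|E(s)-E(0)|=o(\epsilon^3).
\end{equation}
For regular data, approximate by smooth data and pass to the limit, using \eqref{Ej} with $j=2$. If $\beta$ is closed, then $\Xi=0$ and $E$ is conserved, so no restriction on time appears. \qed

\section{The long wave limit}\label{secL}

We work under the hypotheses of Theorem \ref{thmB}. Constants may depend on $M$ and $T$. By Theorem \ref{thmE},
\begin{equation}\label{unif}
\|w\|_{L^2_y}+\|\nu\|_{L^\infty}\lesssim\epsilon^{3/2}.
\end{equation}
We treat $A_+$ only. The argument for $A_-$ is the same, with $c$ replaced by $-c$.

A tilde denotes a function of $t=\epsilon^3s$ and $x=\epsilon(y-cs)$, normalized as follows:
\[
\tilde q=q,\qquad(\tilde v,\tilde\nu,\tilde w,\tilde W)=\epsilon^{-2}(v,\nu,w,W),\qquad\tilde r=\epsilon^{-3}r=\nabla_x\tilde\nu .
\]
Thus $\|\tilde w\|_{L^\infty_tL^2_x}\lesssim1$ and $\|\tilde\nu\|_{L^\infty}\lesssim\epsilon^{-1/2}$.

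\subsection{Local smoothing}
\begin{prop}\label{propLS}
Uniformly in $\epsilon$ and $x_0\in\R$,
\[
\int_{-T}^T\int_{x_0}^{x_0+1}\big(\epsilon^{-2}|\tilde W|^2+|\tilde r|^2+|\p_x\tilde\nu|^2\big)\,dx\,dt\lesssim1 .
\]
\end{prop}

\begin{proof}
After division by $\epsilon^7$, Lemma \ref{lemM} reads
\[
\p_tO(\tilde w^2)+\p_x\Big(\frac{|\tilde W|^2}{4\lambda\epsilon^2}+\frac34|\tilde r|^2+O(|\tilde\nu|\tilde w^2)\Big)=\p_x^2O\big(|\tilde\nu||\tilde r|+\epsilon|\tilde\nu|^2\tilde w\big).
\]
Integrate against $\varphi(x)=\tanh(x-x_0)$, which satisfies $|\varphi''|\le2\varphi'$. We get
\[
\iint\varphi'\big(\epsilon^{-2}|\tilde W|^2+|\tilde r|^2\big)\lesssim1+\int_{-T}^T\|\varphi'\tilde\nu\|_{L^\infty}\,dt+\iint\varphi'|\tilde\nu||\tilde r| .
\]
By the Sobolev inequality, $\|\varphi'\tilde\nu\|_{L^\infty}^2\lesssim1+\int\varphi'|\tilde r|^2\,dx$. So the right side is $\lesssim1+(\iint\varphi'|\tilde r|^2)^{1/2}$, and it can be absorbed. Finally, $\p_x\tilde\nu=\tilde r+\epsilon h(\tilde v,\tilde\nu)=\tilde r+O(\epsilon^{1/2}\tilde w)$.
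\end{proof}

\subsection{The wave map}\label{secW}
Let $\rho=\epsilon^3$. Regard $\hat w=w/\rho$ and $\hat\pi=\pi/\rho$ as functions of $(t,X)=\rho(s,y)$. By \eqref{unif}, $\hat w$ is bounded in $L^\infty_tL^2_X$. Also
\[
\hat\pi=n^\epsilon+O(\rho^{1/2}\hat w),\qquad \rho|\hat\pi|\lesssim\rho^{1/2},\qquad \rho|\p_X\hat\pi|\lesssim\hat w.
\]
Equations \eqref{hq} and \eqref{hpi} give
\begin{align}
P^\epsilon_t&=KP^\epsilon_X+2\lambda n^\epsilon+\rho\,\p_XO(\hat w)+\rho\,O(\hat w^2),\label{W1}\\
\nabla_t\hat\pi&=\nabla_X\big(\tfrac12P^\epsilon_X-Kn^\epsilon\big)+\rho^{1/2}\p_XO(\hat w)+\rho^{1/2}O(\hat w^2).\label{W2}
\end{align}

\step{Step 1: compactness.} Mollifying $P^\epsilon$ in $X$ at scale $\ell$ changes it by $O(\ell^{1/2})$. By \eqref{W1}, the mollified map has time derivative $O(\ell^{-1/2}+\rho\ell^{-3/2}+\rho\ell^{-1})$. Taking $\ell=|t-t'|+\rho$ yields
\begin{equation}\label{hold}
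|P^\epsilon(t,X)-P^\epsilon(t',X')|\lesssim\big(|t-t'|+|X-X'|+\rho\big)^{1/2}.
\end{equation}
Along a subsequence, $P^\epsilon\to P$ locally uniformly and $n^\epsilon\rightharpoonup n$ weakly-$*$ in $L^\infty L^2$. The limit of \eqref{W1} is $P_t=KP_X+2\lambda n$. In particular $P_t,P_X\in L^\infty L^2$.

\step{Step 2: the equation.} Let $\zeta\in C_c^\infty((-T,T)\times\R;\R^D)$ and $Y=\Pi(P)\zeta$. We test \eqref{W2} on $t>0$ against $Y^\epsilon=\Pi(P^\epsilon)Y$, which is bounded in $L^\infty_tH^1_X$. The last two terms of \eqref{W2} then tend to zero. Since $\Pi\,d\Pi\,\Pi=0$, for any $F$ tangent at $P^\epsilon$ we have
\[
\la F,\p Y^\epsilon\ra=\la F,\p Y\ra+\big\la F,\ d\Pi_{P^\epsilon}(\p P^\epsilon)\big(\Pi(P)-\Pi(P^\epsilon)\big)Y\big\ra .
\]
The factor $\Pi(P)-\Pi(P^\epsilon)$ tends to zero uniformly on the support of $Y$. So for $\p=\p_X$ and $F=O(\hat w)$, the last term tends to zero in $L^1$.

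For $\p=\p_t$ and $F=\hat\pi$, substitute \eqref{W1}. Its first two terms are handled in the same way, and its last term contributes $O(\rho^{1/2})$. In the term $\rho\,\p_XO(\hat w)$ we integrate by parts. If the derivative falls on $\hat\pi$, we use $\rho|\p_X\hat\pi|\lesssim\hat w$ and the small factor. Otherwise we use $\rho|\hat\pi|\lesssim\rho^{1/2}$. In the limit,
\[
\iint_{t>0}\Big(\la n,Y_t\ra-\la\tfrac12P_X-Kn,Y_X\ra\Big)+\int\la n_0,Y(0)\ra=0 .
\]
Now substitute $2\lambda n=P_t-KP_X$. Since $\nabla K=0$, the terms linear in $K$ are
\[
\iint_{t>0}\Big(\la P_X,(KY)_t\ra-\la P_t,(KY)_X\ra\Big)=\int\la K\p_XP_0,Y(0)\ra .
\]
We arrive at
\[
\iint_{t>0}\Big(\la P_t,Y_t\ra-c^2\la P_X,Y_X\ra\Big)+\int\la K\p_XP_0+2\lambda n_0,Y(0)\ra=0 .
\]
This is the weak form of the Cauchy problem in Theorem \ref{thmB}(1). The same holds for $t<0$.

\step{Step 3: uniqueness.} Such weak solutions are unique \cite{Z2}; here is the short argument. In null coordinates $(\xi,\eta)$, we have $P_{\xi\eta}=h(P_\xi,P_\eta)\in L^1_{loc}$. For almost every $\xi$, the vector $P_\xi$ is therefore absolutely continuous in $\eta$, with derivative normal to $\cL$. Hence $|P_\xi|=f(\xi)$, and likewise $|P_\eta|=g(\eta)$, where $f,g\in L^2$ are determined by the data.

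For two solutions $P,\bar P$ on a characteristic triangle, let
\[
m=\int\sup_\eta|P_\xi-\bar P_\xi|\,d\xi+\int\sup_\xi|P_\eta-\bar P_\eta|\,d\eta .
\]
Then $|P-\bar P|\le m$, and the equation gives
\[
m\lesssim\big(\|f\|_{L^1}+\|g\|_{L^1}+\|f\|_{L^1}\|g\|_{L^1}\big)m,
\]
with norms taken over the sides of the triangle. So $m=0$ on triangles of a fixed small size, and we can iterate. This proves Theorem \ref{thmB}(1).

\subsection{The KdV system}
By \eqref{hold}, the map $\tilde q(t,x)=P^\epsilon(t,ct+\epsilon^2x)$ converges locally uniformly to $\gamma(t)=P(t,ct)$.

\step{Step 1: cancellation of the singular terms.} Let $\p_*=\p_s+c\p_y$, let $\nabla_*$ be the corresponding covariant derivative, and set
\[
\kappa=c+K,\qquad U=v-2\kappa\pi,\qquad Q_2=\cC(\nu,v)+\tfrac12\kappa\,\cC(\nu,\nu).
\]
Equations \eqref{hq} and \eqref{hpi} become
\begin{align}
\p_*q&=W-\tfrac12\p_yr+Q_1+\p_yO(|\nu|w)+O(|r|w+|\nu|w^2),\label{Dq}\\
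2\nabla_*(\kappa\pi)&=\nabla_y(W+2\kappa Q_2)+\cR .\notag
\end{align}
We compute
\[
\p_*U=\p_y\p_*q-2\nabla_*(\kappa\pi)-2h(\p_*q,\kappa\pi).
\]
The leading terms combine into $\p_yW-\nabla_yW-2h(W,\kappa\pi)=h(W,U)$. Since $\p_y\pi=O(|r|+|\nu|w)$, we also have
\[
h(\p_*q-W,\kappa\pi)=\p_yO(|\nu||r|)+O(|r|^2)+\cR.
\]
Therefore
\begin{multline*}
\p_*U=h(W,U)-\tfrac12\p_y^2r+\p_y(Q_1-2\kappa Q_2)\\
+\p_y^2O(|\nu|w)+\p_yO(|r|w+|\nu|w^2)+O(|r|^2+|\nu|w^2).
\end{multline*}
Divide by $\epsilon^5$ and use $|\nu|\lesssim\epsilon^{3/2}$. With $\tilde U=\epsilon^{-2}U$ and $\tilde Q_j=\epsilon^{-4}Q_j$, we obtain
\begin{equation}\label{Ueq}
\p_t\tilde U=h(\epsilon^{-1}\tilde W,\tilde U)-\tfrac12\p_x^2\tilde r+\p_x(\tilde Q_1-2\kappa\tilde Q_2)+\epsilon^{1/2}\sum_{j\le2}\p_x^jO(\tilde w^2+|\tilde r|^2).
\end{equation}
Moreover, $\tilde U=\frac{2c}\lambda A^\epsilon_++O(\epsilon^{3/2}\tilde w)$.

\step{Step 2: compactness.} By \eqref{Ueq} and Proposition \ref{propLS}, each $\zeta\in C_c^\infty(\R;\R^D)$ satisfies
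\[
\big|\big(A_+^\epsilon(t)-A_+^\epsilon(t'),\zeta\big)\big|\le C_\zeta\big(|t-t'|^{1/2}+\epsilon^{1/2}\big).
\]
Along a subsequence, $A^\epsilon_+(t)\rightharpoonup A(t)$ weakly in $L^2$, uniformly in $t$. The limit is weakly continuous, tangent to $\cL$ at $\gamma(t)$, and $A(0)=A_+^0$. In particular, the convergence is strong in $L^\infty_tH^{-1}_{loc}$.

Proposition \ref{propLS} shows that $\tilde W\to0$ in $L^2_{loc}$. By \eqref{inv}, it follows that $\tilde\nu\to-A/2\lambda$ in $L^2_tH^{-1}_{loc}$. But $\tilde\nu$ is bounded in $L^2_tH^1_{loc}$. Interpolating, and using \eqref{inv} again, we get
\begin{equation}\label{strong}
A^\epsilon_+\to A,\qquad\tilde\nu\to-\frac A{2\lambda},\qquad\tilde v\to\frac{(c-K)A}\lambda\qquad\text{strongly in }L^2_{loc}.
\end{equation}
Also $\tilde r\rightharpoonup-\p_xA/2\lambda$ in $L^2_{loc}$, and
\begin{equation}\label{Akato}
\sup_{x_0}\int_{-T}^T\int_{x_0}^{x_0+1}|\p_xA|^2\,dx\,dt<\infty .
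\end{equation}

\step{Step 3: the limit equation.} By \eqref{Dq}, $\p_t\tilde q-\epsilon^{-1}\tilde W\to0$ in distributions. Since $\epsilon^{-1}\tilde W$ is bounded in $L^2_{loc}$, we conclude that $\gamma\in H^1$ and that $\epsilon^{-1}\tilde W\rightharpoonup\dot\gamma$ in $L^2_{loc}$. Together with \eqref{strong}, this lets us pass to the limit in each term of \eqref{Ueq}. The first term on the right tends to $\frac{2c}\lambda h(\dot\gamma,A)$, and $\p_tA-h(\dot\gamma,A)=\nabla_tA$.

The quadratic terms are evaluated at $v=-2(c-K)\nu$. There, \eqref{anti} gives
\[
\cC(\nu,v)=-2\kappa\,\cC(\nu,\nu),\qquad\cC(v,v)=4\kappa^2\cC(\nu,\nu).
\]
Since $2\kappa^2-4K\kappa=2\lambda$, we find $Q_1=\cG(\nu,\nu)$ and $Q_2=-\frac32\kappa\,\cC(\nu,\nu)$. Hence $\tilde Q_1-2\kappa\tilde Q_2\to\lambda^{-1}\cQ^+(A,A)$, and $A$ solves \eqref{KdV}.

By \eqref{Akato} and Proposition \ref{propK}, $A=A_+$. So no further extraction was needed, and Theorem \ref{thmB}(2) is proved.

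\subsection{Proof of Theorems \ref{thmB}(3) and \ref{thmA}}
The set $\{A_\pm(t):|t|\le T\}$ is compact in $L^2$, and $\|A_\pm(t)\|_{L^2}=\|A_\pm^0\|_{L^2}$. So the weak convergence gives $(A^\epsilon_\pm(t),A_\pm(t))\to\|A^0_\pm\|^2_{L^2}$, uniformly in $t$. With \eqref{E} and \eqref{unif}, we obtain
\[
\cD^\epsilon(t)=\frac{2\lambda^2}{c^2\epsilon^3}E(\epsilon^{-3}t)-\sum_\pm\|A_\pm^0\|_{L^2}^2+o(1),
\]
uniformly in $t$. Assertion (3) now follows from \eqref{Econs}.

Under the hypotheses of Theorem \ref{thmA}, we have $\|\Gamma^\epsilon(0)\|^2_\cE\lesssim\epsilon^3$. Moreover,
\[
|P^\epsilon_X(0,X)|+|n^\epsilon(0,X)|\lesssim\epsilon^{-1}\sum_\pm|A^\epsilon_\pm(0,\epsilon^{-2}X)| .
\]
As $A_\pm^\epsilon(0)$ converges in $L^2$, the right side tends to zero in $L^1$ on unit intervals, uniformly in their position. Thus $P_0\equiv p$ and $n_0=0$, and so $P\equiv p$. Since $\cD^\epsilon(0)\to0$, Theorem \ref{thmA} follows from (3). \qed

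\subsection{Two extensions}\label{ext}
\subsubsection*{Noncompact $\cL$}
Our constants depend only on the geometry over a compact set containing the range of $q$. Assume the hypotheses of Theorem \ref{thmA}, and also that $q^\epsilon(0,\cdot)\to p$ uniformly, as in \cite{GR}. Run the argument up to the first time $T_\epsilon\le T$ at which $P^\epsilon$ leaves a small fixed ball around $p$. Section \ref{secW} applies to any sequence of space translates of $\Gamma^\epsilon$, and the limit is always $P\equiv p$. With \eqref{hold}, this shows that $P^\epsilon\to p$ uniformly on $[0,T_\epsilon]\times\R$. Hence $T_\epsilon=T$ for small $\epsilon$, and the theorem holds without compactness.

\subsubsection*{Data of finite energy}
Fix a small $\epsilon$, and a datum with $\|\Gamma_0\|_\cE^2\le M\epsilon^3$ which need not be regular. Approximate it in the energy norm by regular data, with solutions $\Gamma^j$. Along a subsequence, $\Gamma^j$ converges locally uniformly to some $\Gamma$.

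By \eqref{Lphi}, Proposition \ref{propS} and the local smoothing estimate for $L$ \cite{CS}, $\psi^j$ is bounded in $L^2_sH^{1/2}_{loc}$. The frames are bounded in $L^\infty_sH^1_{loc}$, so $\p_y\Gamma^j$ is also bounded in $L^2_sH^{1/2}_{loc}$. By interpolation it converges strongly in $L^2_{loc}$. Thus $\Gamma$ is a weak solution of \eqref{SM}.

Theorem \ref{thmA} holds for all solutions obtained in this way. Indeed, $\cD^\epsilon(t)$ is weakly lower semicontinuous. Choose $t_\epsilon$ that nearly maximizes it. Then choose a regular approximation whose datum is $\epsilon$-close in the rescaled norm, and whose error at $t_\epsilon$ is at least $\cD^\epsilon(t_\epsilon)-\epsilon$. Theorem \ref{thmA} applies to this regular family.

\section{The limit KdV system}\label{secK}

In an orthonormal frame parallel along $\gamma_\pm$, and after a linear change of time, \eqref{KdV} becomes
\begin{equation}\label{u}
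\p_tu=\p_x^3u+\p_xQ_t(u,u),\qquad u(t,x)\in\R^d .
\end{equation}
The form $\la Q_t(\cdot,\cdot),\cdot\ra$ is symmetric, and its coefficients are $H^1$ functions of $t$. For the scalar KdV equation, uniqueness in $L^\infty L^2$ is due to Zhou \cite{Z1}. The bound \eqref{Akato} allows a short proof in our setting.

\begin{prop}\label{propK}
For $u_0\in L^2$, \eqref{u} has a solution $u\in C([-T,T];L^2)$ with $u(0)=u_0$ and constant $L^2$ norm. It coincides with every weakly continuous distributional solution in $L^\infty L^2$ that has the same datum and satisfies \eqref{Akato}.
\end{prop}

Let $X^{\sigma,b}$ be the Bourgain space of the Airy equation, with norm $\|e^{-t\p_x^3}u\|_{H^b_tH^\sigma_x}$. We use three estimates of Kenig, Ponce and Vega. The first is from \cite{KPV2}: for $-\frac34<\sigma\le0$ and small $\vartheta>0$,
\begin{equation}\label{bil}
\|\p_x(fg)\|_{X^{\sigma,-\frac12+2\vartheta}}\lesssim\|f\|_{X^{\sigma,\frac12+\vartheta}}\|g\|_{X^{\sigma,\frac12+\vartheta}}.
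\end{equation}
The other two are from \cite{KPV1}. With $R_j=[-T,T]\times[j,j+1]$,
\begin{equation}\label{lin}
\big\||\p_x|^{1/4}e^{t\p_x^3}f\big\|_{L^4_tL^\infty_x}\lesssim\|f\|_{L^2},\qquad\sum_{j\in\mathbb Z}\|e^{t\p_x^3}f\|^2_{L^\infty(R_j)}\lesssim_T\|f\|_{H^1}^2 .
\end{equation}

\begin{proof}
\underline{Step 1: existence.} Multiplication by a function in $H^1(\R_t)$ is bounded on $X^{\sigma,b}$ for $|b|\le1$. So \eqref{bil} gives the usual local theory in $X^{0,\frac12+\vartheta}$, with persistence of regularity. It also gives uniqueness in $X^{\sigma,\frac12+\vartheta}$ for $-\frac34<\sigma\le0$. The symmetry of $Q_t$ implies conservation of the $L^2$ norm, so the solution extends to $[-T,T]$.

It remains to show that a solution $u$ as in the second assertion belongs, locally in time, to $X^{-0.7,\,0.55}$.

\step{Step 2: an $L^4L^\infty$ bound.} Let $\Delta_N$ be the inhomogeneous dyadic projections in $x$. Since $Q_t(u,u)\in L^\infty L^1$, we have $\|\Delta_N\p_xQ_t(u,u)\|_{L^2}\lesssim N^{3/2}$. Following \cite{KT}, apply Duhamel's formula and \eqref{lin} on intervals $I$ of length $N^{-3/2}$. This gives $\|\Delta_Nu\|_{L^4(I;L^\infty)}\lesssim N^{-1/4}$. Summing the fourth powers over these intervals yields $\|\Delta_Nu\|_{L^4L^\infty}\lesssim N^{1/8}$. Hence
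\[
\|\Delta_{\le N^2}u\|_{L^4L^\infty}\lesssim N^{1/4}.
\]

\step{Step 3: the Bourgain norm.} Fix $b=0.55$ and $\chi\in C_c^\infty((-T,T))$. Set $u_N=\chi(t)\Delta_Nu$ and $u^>=\Delta_{>N^2}u$, and write
\[
(\p_t-\p_x^3)u_N=g_1+g_2,\qquad g_2=\chi\,\Delta_N\p_xQ_t(u^>,u^>).
\]
Step 2 gives $\|g_1\|_{L^2_{t,x}}\lesssim N^{5/4}$, and Bernstein's inequality gives $\|g_2\|_{L^2_{t,x}}\lesssim N^{3/2}$.

Let $m_j=\|u^>\|_{L^2(R_j)}^2$. The function $u^>$ is the convolution of $\p_xu$ with a kernel whose $L^1$ norm is $O(N^{-2})$. So \eqref{Akato} and Minkowski's inequality give $m_j\lesssim N^{-4}$. Since also $\sum m_j\lesssim1$, we get $\|m\|_{\ell^2}\lesssim N^{-2}$.

As $b>\frac12$, the second estimate of \eqref{lin} extends to functions in $X^{1,b}$. Therefore
\[
\Big|\iint\la g_2,f\ra\Big|\lesssim\sum_jm_j\|\p_x\Delta_Nf\|_{L^\infty(R_j)}\lesssim N^{-2}\|\p_x\Delta_Nf\|_{X^{1,b}}\lesssim\|f\|_{X^{0,b}} .
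\]
Thus $\|g_2\|_{X^{0,-b}}\lesssim1$, and by interpolation $\|g_2\|_{X^{0,b-1}}\lesssim N^{3/11}$.

For modulations below $N^{5/4}$ we use $\|u_N\|_{L^2_{t,x}}\lesssim1$. For larger modulations we use the equation. We obtain
\[
\|u_N\|_{X^{0,b}}\lesssim N^{5b/4}+N^{\frac54(b-1)}\|g_1\|_{L^2_{t,x}}+\|g_2\|_{X^{0,b-1}}\lesssim N^{5b/4}.
\]
Since $5b/4<0.7<\frac34$, we conclude that $\chi u\in X^{-0.7,b}$. The uniqueness in Step 1 applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGSS1} F. B\'ethuel, P. Gravejat, J.-C. Saut, D. Smets, \emph{On the Korteweg--de Vries long-wave approximation of the Gross--Pitaevskii equation I}, Int. Math. Res. Not. (2009), 2700--2748.
\bibitem{BGSS2} F. B\'ethuel, P. Gravejat, J.-C. Saut, D. Smets, \emph{On the Korteweg--de Vries long-wave approximation of the Gross--Pitaevskii equation II}, Comm. Partial Differential Equations 35 (2010), 113--164.
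\bibitem{BGS} F. B\'ethuel, P. Gravejat, D. Smets, \emph{Asymptotic stability in the energy space for dark solitons of the Gross--Pitaevskii equation}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).
\bibitem{CSU} N.-H. Chang, J. Shatah, K. Uhlenbeck, \emph{Schr\"odinger maps}, Comm. Pure Appl. Math. 53 (2000).
\bibitem{Ch} D. Chiron, \emph{Error bounds for the (KdV)/(KP-I) and (gKdV)/(gKP-I) asymptotic regime for nonlinear Schr\"odinger type equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014).
\bibitem{CR} D. Chiron, F. Rousset, \emph{The KdV/KP-I limit of the nonlinear Schr\"odinger equation}, SIAM J. Math. Anal. 42 (2010).
\bibitem{CS} P. Constantin, J.-C. Saut, \emph{Local smoothing properties of dispersive equations}, J. Amer. Math. Soc. 1 (1988).
\bibitem{DW} W. Ding, Y. Wang, \emph{Local Schr\"odinger flow into K\"ahler manifolds}, Sci. China Ser. A 44 (2001).
\bibitem{GR} P. Germain, F. Rousset, \emph{Long wave limit for Schr\"odinger maps}, J. Eur. Math. Soc. 21 (2019), 2517--2602. Numbering refers to arXiv:1604.05710.
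\bibitem{HG} B. Harrop-Griffiths, \emph{On the long wave limit of the good Boussinesq equation}, arXiv:2610.24831.
\bibitem{HJ} Y. Hong, J. Jang, \emph{Long-time validity of the Korteweg--de Vries approximation for the Boussinesq equation}, arXiv:2609.30786.
\bibitem{HY} Y. Hong, C. Yang, \emph{On the Korteweg--de Vries limit for the Boussinesq equation}, arXiv:2403.16648.
\bibitem{Ka} T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, Adv. Math. Suppl. Stud. 8 (1983).
\bibitem{KPV1} C. Kenig, G. Ponce, L. Vega, \emph{Well-posedness of the initial value problem for the Korteweg--de Vries equation}, J. Amer. Math. Soc. 4 (1991), 323--347.
\bibitem{KPV2} C. Kenig, G. Ponce, L. Vega, \emph{A bilinear estimate with applications to the KdV equation}, J. Amer. Math. Soc. 9 (1996), 573--603.
\bibitem{KL} H. Koch, R. Liu, \emph{The Fermi--Pasta--Ulam system and the Korteweg--de Vries equation: a low-regularity continuum limit}, arXiv:2609.27190.
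\bibitem{KT} H. Koch, N. Tzvetkov, \emph{On the local well-posedness of the Benjamin--Ono equation in $H^s(\R)$}, Int. Math. Res. Not. (2003).
\bibitem{Me} G. M\'etivier, \emph{Para-differential calculus and applications to the Cauchy problem for nonlinear systems}, Edizioni della Normale, Pisa, 2008.
\bibitem{RRS} I. Rodnianski, Y. Rubinstein, G. Staffilani, \emph{On the global well-posedness of the one-dimensional Schr\"odinger map flow}, Anal. PDE 2 (2009).
\bibitem{ST} G. Schneider, N. Thorin, \emph{A unified Sobolev framework for long-wave limits of the Gross--Pitaevskii equation}, arXiv:2611.24536.
\bibitem{SZ} J. Shatah, C. Zeng, \emph{Schr\"odinger maps and anti-ferromagnetic chains}, Comm. Math. Phys. 262 (2006).
\bibitem{We} R. Wegner, \emph{Long-wave KdV hierarchy approximation of the NLS hierarchy with nonzero boundary conditions}, arXiv:2606.10687.
\bibitem{Z1} Y. Zhou, \emph{Uniqueness of weak solution of the KdV equation}, Int. Math. Res. Not. (1997).
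\bibitem{Z2} Y. Zhou, \emph{Uniqueness of weak solutions of $1+1$ dimensional wave maps}, Math. Z. 232 (1999).
\end{thebibliography}

\end{document}
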